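# Single-exponential additive approximation schemes for load balancing with arbitrary targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In target load balancing, jobs must be assigned to machines so that the load of each machine lies in its own interval. We give a deterministic algorithm with additive error $\varepsilon p_{\max}$ and running time $2^{(1/\varepsilon)^{O(1)}}|I|^{O(1)}$ for any number of distinct intervals. Previously no polynomial-time scheme was known in this generality, and the only known efficient scheme was doubly exponential in $1/\varepsilon$, even for one interval. For one interval, which covers makespan, Santa Claus and envy minimization on identical machines, we obtain time $2^{O(\varepsilon^{-1}\log^3(1/\varepsilon))}|I|^{O(1)}$. This is nearly optimal under the Exponential Time Hypothesis (ETH).

## 1. Introduction

An instance $I$ of *target load balancing* lists $n$ jobs with rational sizes $p_j>0$ and $m$ machines with intervals $[\ell_i,u_i]$. An assignment has *error* $\eta$ if the load of every machine $i$ lies in $[\ell_i-\eta,u_i+\eta]$. It is *feasible* if it has error $0$. Given $\varepsilon\in(0,1/2]$, an *additive scheme* either returns an assignment with error $\varepsilon p_{\max}$ or correctly reports that no feasible assignment exists. Let $K$ be the number of distinct intervals.

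### Previous results

Buchem, Rohwedder, Vredeveld and Wiese [BRVW] gave an additive scheme with running time $m^{K+1}n^{O(1/\varepsilon)}$. They asked two questions:

1. Is time $f(1/\varepsilon)|I|^{O(1)}$ possible for makespan minimization?
2. Is there a polynomial-time scheme when $K$ is not constant?

Jansen, Ohnesorge and Schumacher [JOS] recently answered the first question. Their integer-cone algorithm solves the relaxation of [BRVW] in time $2^{K\log(K+1)2^{O(1/\varepsilon)}}|I|^{O(1)}$. They deduce additive schemes for identical machines and for uniform machines with $K$ distinct speeds. To our knowledge the second question has remained open.

For the weaker guarantee $(1+\varepsilon)\mathrm{OPT}$ on the makespan, the best known dependence on $\varepsilon$ is $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}$ [J26].

### New results

**Theorem 1.** Target load balancing with arbitrary intervals has a deterministic additive scheme with running time $2^{(1/\varepsilon)^{O(1)}}|I|^{O(1)}$.

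**Theorem 2.** There is a deterministic additive scheme with running time $2^{O(\varepsilon^{-1}\log^3(1/\varepsilon))}|I|^{O(1)}$ in each of the following cases:

- (a) all intervals are equal;
- (b) $K$ is arbitrary, and all $u_i\le\varepsilon^{-c}p_{\max}$ for a fixed constant $c$.

**Corollary 3.** On identical machines, the optimal makespan, minimum load and envy (maximum minus minimum load) can each be approximated within $\varepsilon p_{\max}$ in the time of Theorem 2. On uniform machines with any number of speeds, the corresponding completion-time objectives can be approximated within $\varepsilon p_{\max}/s_{\min}$ in the time of Theorem 1.

Theorem 1 answers the second question of [BRVW]. Compared with [JOS], it removes both the dependence on $K$ and one level of exponentiation.

Under ETH, makespan on identical machines has no $(1+\varepsilon)$-approximation in time $2^{O((1/\varepsilon)^{1-\gamma})}|I|^{O(1)}$ for any $\gamma>0$ [CJZ]. Since $p_{\max}\le \mathrm{OPT}$, the power of $1/\varepsilon$ in Theorem 2(a) is optimal. The polynomial in the exponent of Theorem 1 has large degree, and we do not obtain the bound of Theorem 2 for all instances.

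### Approach

Section 3 proves a dichotomy for machines with large loads. Either their jobs can realize any load vector with the right total, or almost all their jobs are close to multiples of one common unit. In the second case, all but $\mathrm{poly}(1/\varepsilon)$ jobs per machine can be treated as a fluid. Section 4 turns this into a mixed-integer program with few integer variables. Sections 5 and 6 replace that program by a dynamic program with $O(\varepsilon^{-1}\log^2(1/\varepsilon))$ small counters.

Several ideas come from earlier work. Lemma 4 and the monotone ordering in Lemma 11 are from [BRVW]. Working modulo a frequent job size is inspired by Rohwedder's exact algorithm for integer sizes [Ro]. Guessing the support of a configuration program follows [J10]. Processing multiplicities digit by digit is related to [JR].

## 2. Preliminaries

Scale so that $p_{\max}=1$, and assume that $d=1/\varepsilon$ is a sufficiently large integer. Write $t^+=\max(t,0)$, $[d]=\{1,\dots,d\}$ and $\mathbb N=\{0,1,\dots\}$. A quantity is **bounded** if it is at most $d^{O(1)}$.

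To *guess* means to try all possibilities. Every candidate assignment can be checked, and $\varepsilon$ can be divided by a constant. So it suffices to show that, on a feasible instance, some guess yields error $O(\varepsilon)$. Since $(\ln x)^k\le k!\,x$ for $x\ge1$, guessing $k$ values from $d^{O(1)}\log(n+m)$ candidates each takes at most

$$(dk)^{O(k)}(n+m)\tag{1}$$

trials.

We use four standard facts.

- **(T1)** A nonnegative integer combination of vectors in $\{-M,\dots,M\}^D$ can be written as such a combination of at most $2D\log_2(4DM)$ of these vectors [ES].
- **(T2)** A mixed-integer linear program with $k$ integer variables can be solved in time $2^{k^{O(1)}}$ times a polynomial in its length [Le, Ka].
- **(T3)** The incidence matrix of a union of two laminar families is totally unimodular [Sch, Ch. 41]. So a fractional vector can be rounded in polynomial time such that each entry, and its sum over each set of the two families, moves to its floor or ceiling.
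- **(T4)** Jobs of size at most $s$ and total size $\sum_i v_i$, where $v_i\ge0$, can be partitioned into sets whose loads are within $s$ of the $v_i$. To do so, line up the jobs and cut at the last job boundary not exceeding each prefix sum.

The next lemma is the rounding theorem of [BRVW]. We include its proof because we need it for arbitrary classes.

**Lemma 4.** Let items be partitioned into classes, with sizes in a class differing by at most $\eta$. Suppose a fractional assignment gives each machine an integral amount of each class. Then in polynomial time we can find an integral assignment with the same amounts, changing each load by at most $\eta$.

*Proof.* Start from any integral assignment with the right amounts. Let $e_i$ be the current load of $i$ minus its fractional load, and let $U=\{i:e_i>\eta\}$. Draw an arc $i\to i'$ if $i$ holds an item larger than an item of the same class on $i'$.

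Suppose $U\neq\emptyset$. The machines reachable from $U$ hold the smallest items of every class, so their $e_i$ sum to at most $0$. Take a machine $i'$ with $e_{i'}\le0$ nearest to $U$. Let $i$ be its predecessor on a shortest path, so $e_i>0$. Swap two items witnessing the arc. Afterwards $e_{i'}\le\eta$ and $e_i>-\eta$, so $U$ does not grow.

Every new arc enters $i$ or leaves $i'$. The tail of a new arc into $i$ is $i'$ or already had an arc to $i'$. The head of a new arc out of $i'$ is $i$ or already had an arc from $i$. Hence no distance from $U$ decreases.

Number the items by increasing size. While all distances stay fixed, each swap increases $\sum_j j\cdot\mathrm{dist}(\text{machine of }j)$, summed over items on reachable machines. So $U$ is empty after polynomially many swaps. The symmetric procedure eliminates all $e_i<-\eta$ and creates no $e_i>\eta$. ∎

**Lemma 5.** Let divisible item $j$ be available in amount $x_j\ge0$, with length $\nu_j>0$ and weight $\theta_j\in\mathbb R$ per unit. Let $N_i>0$ satisfy $\sum_iN_i=\sum_j\nu_jx_j$, and let $-\infty\le\alpha_i\le\beta_i$. The items can be distributed so that each bin $i$ receives length $N_i$ and weight in $[\alpha_i,\beta_i]$ if and only if, for every density $\rho\in\{\theta_j/\nu_j\}_j$,

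$$\sum_i(\alpha_i-\rho N_i)^+\le\sum_jx_j(\theta_j-\rho\nu_j)^+,\qquad \sum_i(\rho N_i-\beta_i)^+\le\sum_jx_j(\rho\nu_j-\theta_j)^+ .$$

*Proof.* Necessity follows from subadditivity of $t^+$.

For sufficiency, take a distribution with the right lengths that minimizes the sum of squared distances of the bin weights $w_i$ from their intervals. Suppose $U=\{i:w_i<\alpha_i\}$ is nonempty, and let $\rho$ be the least density present in $U$. No bin outside $U$ holds an item of density greater than $\rho$. Otherwise, exchanging small equal lengths would gain to first order and lose at most to second order. Therefore

$$\sum_jx_j(\theta_j-\rho\nu_j)^+=\sum_{i\in U}(w_i-\rho N_i)<\sum_{i\in U}(\alpha_i-\rho N_i),$$

a contradiction. The upper bounds are symmetric. ∎

### Normalization

*We may assume that all sizes lie in $[\varepsilon,1]$.* Let $V$ be the total size of the jobs smaller than $\varepsilon$. If $V<\varepsilon$, delete them and add them to any machine at the end. Otherwise replace them by $\lfloor V/\varepsilon\rfloor$ equal jobs of total size $V$. By (T4), assignments convert in either direction with load changes of at most $2\varepsilon$. Widen all intervals by $2\varepsilon$ and intersect them with $[0,n]$.

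*We may assume that $u_i-\ell_i\le4$.* Take a feasible assignment whose loads $L_i$ minimize $\sum L_i^2$. If $L_i\ge\ell_i+1$ and $L_{i'}\le u_{i'}-1$, then $L_i\le L_{i'}+1$, since otherwise moving a job from $i$ to $i'$ decreases the sum.

Let $\lambda$ be the largest load $L_i$ with $L_i\ge\ell_i+1$, or $0$ if there is none. Then every machine satisfies

$$\min(u_i-1,\lambda-1)\le L_i\le\max(\ell_i+1,\lambda).$$

So $L_i$ is within $1$ of the point of $[\ell_i,u_i]$ nearest to $\lambda$. Guess $\lfloor\lambda\rfloor$, and keep the part of each interval within $2$ of its point nearest to $\lfloor\lambda\rfloor$.

Both steps keep equal intervals equal. From now on the instance is normalized and feasible.

## 3. The structure of large loads

Define

$$\omega=d^{-5},\qquad w=\frac{\omega}{12d},\qquad S_1=\frac{12d^2}{\omega},\qquad S=3dS_1,$$

$$Y=9d^2S,\qquad W_0=6dS+\frac Yw+2d^2,\qquad T_0=10dW_0 .$$

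These numbers and their reciprocals are bounded. A machine is *big* if $\ell_i\ge T_0$, and *small* otherwise. Let $\mathcal B$ be the set of big machines.

### 3.1 Switches and common units

Let $\bar p_j\in[\varepsilon,1]$ be $p_j$ rounded down to a multiple of $w$. Jobs with the same value $\bar p_j$ form a *cell*. There are at most $1/w$ cells.

A *switch* is a pair $(A,A')$ of disjoint job sets, called its *sides*, with

$$|A|+|A'|\le3d,\qquad \omega/2\le\bar p(A')-\bar p(A)\le\varepsilon .$$

It follows that $\omega/4\le p(A')-p(A)\le2\varepsilon$.

**Lemma 6.** Let $s\in\{S_1,S\}$, and let $F$ be a nonempty set of machines. Suppose we are given $s|F|$ disjoint switches in a job set $J$, and targets $t_i\ge3ds$ with $\sum_{i\in F}t_i=p(J)$. In polynomial time we can assign $J$ to $F$ so that each machine has load within $3\varepsilon$ of $t_i$ and receives at most $6ds$ jobs from these switches.

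*Proof.* Put $s_0=4/\omega$. The number $\lfloor p(A)/\varepsilon\rfloor$ takes at most $3d^2$ values. So we can select $s_0|F|$ switches whose sides all have sizes in one interval of length $3\varepsilon$. Treat these sides as indivisible items of one class.

Give each machine a $1/|F|$ fraction of each selected side, and $s-s_0$ of the other switches whole. Its load is then at most $3ds\le t_i$. By (T4), distribute the remaining jobs so that the loads become $t_i-e_i$, where $|e_i|\le1$ and $\sum e_i=0$.

Let $D$ be the sum of $p(A')-p(A)$ over the selected switches, divided by $|F|$. Then $D\ge1$. Change the share of machine $i$ to $(1+e_i/D)/|F|$ of each larger side and $(1-e_i/D)/|F|$ of each smaller side. Its load is now exactly $t_i$, and it still holds $2s_0$ sides. Apply Lemma 4 to the sides. ∎

**Lemma 7.** Let $V\subset[\varepsilon,1]$ be finite and nonempty. Suppose no integer combination $\sum_{v\in V}c_vv$ with $\sum|c_v|\le3d$ lies in $[\omega/2,\varepsilon]$. Then there is $g\in[\varepsilon,1]$ such that each $v\in V$ is within $\omega/2$ of $kg$ for some $k\in[d]$.

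*Proof.* Let $a=\max V$, and measure distances on the circle $\mathbb R/a\mathbb Z$. Start with $X=\{0\}$. While some $x+v$ with $x\in X$ and $v\in V$ has distance greater than $\varepsilon$ from $X$, add it to $X$. The points stay separated, so $|X|\le a/\varepsilon\le d$. Each is a sum of at most $d-1$ elements of $V$.

Fix $v\in V$. For each $x\in X$ we can write

$$x+v=\pi(x)+c_xa+\delta_x,$$

where $\pi(x)\in X$, $|\delta_x|\le\varepsilon$, and $c_x$ is an integer with $|c_x|\le d+1$. Thus $\pm\delta_x$ are integer combinations whose coefficients have absolute sum at most $3d$. By hypothesis, $|\delta_x|<\omega/2$.

Since the points of $X$ are more than $\varepsilon>\omega$ apart, $\pi$ is injective and hence a permutation. Summing over $x$ gives $|X|v=ka+\sum_x\delta_x$ with $k\in\mathbb Z$. Set $g=a/|X|$. Then $|v-kg|<\omega/2$, and $\varepsilon\le v\le a$ forces $1\le k\le|X|$. ∎

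### 3.2 Relaxed schedules

Fix $g\in[\varepsilon,1]$ and $r\in[d]$. A job is *regular*, of *rank* $\nu_j=k\in[d]$, if $|p_j-kg|\le\omega$. Each rank forms a class. The remaining, *irregular*, jobs are divided into classes according to $\lfloor p_j/\varepsilon\rfloor$.

A *relaxed schedule* is a fractional assignment in which the content of each machine is split into a *core* and a *bulk*, subject to the following conditions.

- **(R1)** Each core contains an integral amount of each class. The core of each big machine contains an amount at least $d^2$ of rank $r$.
- **(R2)** Only big machines have bulk, and it consists of regular jobs. If $y_{ik}$ is the amount of rank $k$ in the bulk of $i$, then its *length* $N_i=\sum_kky_{ik}$ is a multiple of $r$.
- **(R3)** For each $k$, the total $\sum_iy_{ik}$ is a multiple of $r$.

**Lemma 8.** A relaxed schedule can be rounded in polynomial time to an integral assignment, changing each load by at most $2\varepsilon$.

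*Proof.* Order the big machines. For $k\ne r$, round the prefix sums of $(y_{ik})_i$ down to multiples of $r$, and let $y'_{ik}$ be their successive differences. These are nonnegative multiples of $r$ with $|y'_{ik}-y_{ik}|<r$. By (R3), the totals are unchanged. Set

$$y'_{ir}=\frac1r\Big(N_i-\sum_{k\ne r}ky'_{ik}\Big).$$

This is an integer within $d^2$ of $y_{ir}$, and the total for rank $r$ is also unchanged. By (R1), the core amount of rank $r$ plus $y'_{ir}$ is nonnegative.

Move job fractions within each rank to realize the changes $y'-y$. Each machine gives and receives a total amount of at most $2d^2$, with net length zero. Its load therefore changes by at most $2d^2\omega\le\varepsilon$. All class amounts are now integral, so Lemma 4 applies with $\eta=\varepsilon$. ∎

### 3.3 The dichotomy

**Proposition 9.** At least one of the following holds.

**(F)** In some feasible assignment, the set of all jobs on big machines contains $S|\mathcal B|$ disjoint switches.

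**(L)** There are $g\in w\mathbb Z\cap[\varepsilon,1]$, $r\in[d]$, $\mu\in(\omega/n)\mathbb Z$ with $|\mu-g|\le3\omega$, and a relaxed schedule with error $5\varepsilon$, such that:

- all cores consist of whole jobs;
- the core of each big machine has at most $W_0$ jobs, of which at most $2d^2$ are regular;
- the bulk load $B_i$ of each big machine satisfies $|B_i-\mu N_i|\le3$.

*Proof.* Fix a feasible assignment. Let $F\subseteq\mathcal B$ be inclusion-maximal such that the jobs on $F$ contain $S|F|$ disjoint switches, and fix these switches. If $F=\mathcal B$, then (F) holds. Assume $F\ne\mathcal B$.

*Step 1: a common unit.* The jobs on $F$ outside the fixed switches form one *pool*. The jobs on each machine of $\mathcal B\setminus F$ form a further pool. Call a cell *heavy* if some pool contains at least $Y$ of its jobs. Heavy cells exist, because a big machine has more than $Y/w$ jobs.

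We claim that the values of the heavy cells satisfy the hypothesis of Lemma 7. A violating combination would give $3dS$ new disjoint switches, drawn from at most $3d$ pools, since $Y=3d\cdot3dS$. Add the machines of these pools to $F$. If only the pool of $F$ was used, add any one other big machine. This contradicts maximality.

Take $g$ from Lemma 7 and round it up to a multiple of $w$. Since $w+\omega/2+dw\le\omega$, every job in a heavy cell is regular.

If $F\neq\emptyset$, redistribute its jobs by Lemma 6, using the current loads as targets. The error is now at most $3\varepsilon$, and every big machine has at most $6dS+Y/w=W_0-2d^2$ irregular jobs.

*Step 2: a common rank.* Each big machine has at least $T_0-1$ jobs, so it can choose a rank of which it holds at least $d^5$ jobs. Some rank $r$ is chosen by at least $|\mathcal B|/d$ machines, which we call donors. Assign the other big machines to donors, at most $d$ to each.

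A machine that chose $k\ne r$ gives its donor $d^2r$ jobs of rank $k$ and receives $d^2k$ jobs of rank $r$. One such trade changes a load by at most $2d^3\omega$. Each load thus changes by at most $2d^4\omega=2\varepsilon$ in total. Every big machine now has at least $d^2$ jobs of rank $r$.

On a big machine, put into the core all irregular jobs and $d^2$ jobs of rank $r$. Add fewer than $r$ further jobs of each rank, so that the remaining count of each rank is divisible by $r$. The rest is bulk. On a small machine, everything is core. This gives (R1)–(R3) and the bounds on the cores. Moreover $B_i\ge T_0/2$, and every mixture of regular jobs has load per unit length in $[g-\omega,g+\omega]$.

*Step 3: a common density.* Suppose two big machines satisfy $B_i/(N_i+r)\ge B_{i'}/(N_{i'}-r)$. Then

$$\frac{B_i}{N_i}>\frac{B_i}{N_i+r}\ge\frac{B_{i'}}{N_{i'}-r}>\frac{B_{i'}}{N_{i'}}.$$

So $(N_i+r,B_i)$ and $(N_{i'}-r,B_{i'})$ are nonnegative combinations of the independent vectors $(N_i,B_i)$ and $(N_{i'},B_{i'})$. Both pairs have the same sum. We can therefore remix the two bulks to have lengths $N_i+r$ and $N_{i'}-r$ without changing either load.

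This preserves (R1)–(R3). By the displayed inequalities, it strictly decreases $\sum_iB_i^2/N_i$. The lengths always remain at least $T_0/4$, and there are finitely many length vectors, so the process stops.

At the end, $\mu=\max_iB_i/(N_i+r)$ satisfies $\mu(N_i-r)\le B_i\le\mu(N_i+r)$ for all $i$. Also $g-2\omega\le\mu\le g+\omega$. A job of rank $r$ exists, so $\mu r\le2$. Finally, round $\mu$ to a multiple of $\omega/n$. Since $N_i\le dn$, this changes $\mu N_i$ by less than $1$. ∎

In case (L) we guess $(g,r,\mu)$ among $d^{O(1)}n$ possibilities. Define the *weight* of a regular job as $\theta_j=p_j-\mu\nu_j$. Then

$$|\theta_j|\le4\omega\nu_j\le4d\omega,\tag{2}$$

and the bulk of machine $i$ has weight $B_i-\mu N_i\in[-3,3]$.

## 4. Arbitrary intervals: proof of Theorem 1

We run one algorithm for each case of Proposition 9.

Put $W=d(T_0+5)$. Two jobs are in the same *fine class* if their sizes agree after rounding down to a multiple of $w/W$. In case (L), we also require that they have the same rank or are both irregular. There are boundedly many fine classes.

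A *configuration* specifies a number of slots for each fine class, at most $W$ in total. Its *nominal load* is computed from the rounded sizes. Any filling of its slots, even a fractional one, has load within $\varepsilon$ of the nominal load.

Our programs have boundedly many *groups* $\tau$. Each group has a set of allowed configurations $c$ and variables $z_{\tau,c}\in\mathbb N$. These variables enter the constraints only through the group size $\sum_cz_{\tau,c}$ and the slot vector $\sum_cz_{\tau,c}\,c$. By (T1), boundedly many of them need be nonzero, and we guess which ones in $2^{d^{O(1)}}$ ways. There will be boundedly many other integer variables. Hence (T2) solves each program in time $2^{d^{O(1)}}|I|^{O(1)}$.

In both cases, round the intervals of the small machines outward to multiples of $\varepsilon$. Machines with the same rounded interval form a group of prescribed size. Its allowed configurations are those with nominal load within $6\varepsilon$ of that interval.

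### 4.1 Case (F)

Add a group of size $S|\mathcal B|$ whose allowed configurations are those forming a switch. This is well defined because fine classes refine cells.

Let $x_j\in[0,1]$ be the fraction of job $j$ on big machines. For each fine class $C$, require that:

- $\sum_{j\in C}(1-x_j)$ equals the number of $C$-slots on small machines;
- $\sum_{j\in C}x_j$ is at least the number of $C$-slots in the switch group.

Also require $\sum_{\mathcal B}\ell_i\le\sum_jp_jx_j\le\sum_{\mathcal B}u_i$. In case (F) this program is feasible.

Apply Lemma 4 to the two-machine assignment $(x,1-x)$, using the fine classes. We obtain a job set $J$ that contains the required switches and has $|p(J)-\sum p_jx_j|\le\varepsilon$. Its complement fills the small machines. If $\mathcal B\ne\emptyset$, choose targets within $\varepsilon$ of the intervals of the big machines, with sum $p(J)$, and apply Lemma 6. The error is $O(\varepsilon)$.

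### 4.2 Case (L): the program

For a big machine put $N_i^0=r\lfloor\ell_i/(\mu r)\rfloor\in[1,2dn]$.

A *label* is a triple $o=(\gamma_o,\Delta_o,e_o)$, where $\gamma_o\le W_0$ is a nominal load, $\Delta_o\in r\mathbb Z$, and $e_o\in\varepsilon\mathbb Z\cap[-3,3]$. It describes a machine with nominal core load $\gamma_o$, bulk length $N_{io}=N_i^0+\Delta_o$, and bulk weight about $e_o$.

The label is *admissible* for $i$ if $\gamma_o+\mu N_{io}+e_o$ is within $7\varepsilon$ of $[\ell_i,u_i]$. Admissibility implies that $N_{io}>0$ and that $|\Delta_o|$ is bounded. Thus the set $O$ of labels admissible for some machine has bounded size. The schedule in (L) gives every big machine an admissible label, with its bulk weight within $\varepsilon$ of $e_o$.

Choose a bounded integer $E\ge\max_o(|e_o|+|\Delta_o|)+1$, and put $P=dE|O|$. The *scale* $\hat N_i$ of machine $i$ is $N_i^0$ rounded down to a power of $1+\varepsilon/E$. There are $d^{O(1)}\log(n+m)$ scales.

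For each label $o$, sort by scale the machines that have this label in the schedule of (L). *Mark* the scales of the first $P$ and the last $P$, or of all of them if there are at most $2P$. If there are more than $2P$, call $o$ *open*, and let $\lambda_o^-$ and $\lambda_o^+$ be the scales of the $P$-th machine from each end.

We guess the marked scales, the open labels and the values $\lambda_o^\pm$. By (1), this takes $2^{d^{O(1)}}(n+m)$ trials. A machine is *marked* if its scale is marked.

Each label $o$ is also a group. Its allowed configurations have nominal load $\gamma_o$ and at least $d^2$ slots of rank $r$. We use continuous variables $\xi_{io}\ge0$ for admissible pairs. We also use bulk fractions $x_j\in[0,1]$, with $x_j=0$ for irregular jobs. The constraints are as follows.

1. $\sum_o\xi_{io}=1$ for each big machine $i$, and group $o$ has size $\sum_i\xi_{io}$.
2. For each fine class $C$, the total number of $C$-slots is $\sum_{j\in C}(1-x_j)$.
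3. $\sum_{j:\nu_j=k}x_j\in r\mathbb Z$ for each rank $k$, and $\sum_{i,o}N_{io}\xi_{io}=\sum_j\nu_jx_j$.
4. $\sum_{i:\hat N_i=\lambda}\xi_{io}\in\mathbb Z$ for each label $o$ and each marked scale $\lambda$.
5. For open $o$, the sum of $\xi_{io}$ over marked machines of scale at most $\lambda_o^-$ is at least $P$. The same holds for scale at least $\lambda_o^+$. For unmarked $i$, $\xi_{io}=0$ unless $o$ is open and $\lambda_o^-<\hat N_i<\lambda_o^+$.
6. For each $\sigma\in\{-1,1\}$ and each density $\rho=\theta_j/\nu_j$ of a regular job,

$$\sum_{i,o}\xi_{io}\big(\sigma(e_o-\rho N_{io})-\varepsilon\big)^+\le\sum_{j\text{ regular}}x_j\big(\sigma(\theta_j-\rho\nu_j)\big)^+ .\tag{3}$$

The constraints are linear, apart from boundedly many integrality conditions. The schedule in (L) satisfies them; for (3), this is the necessity part of Lemma 5. So we find a solution.

### 4.3 Case (L): rounding the labels

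Apply (T3) to $\xi$ with the following two laminar families of pairs $(i,o)$. The first has one set for each machine. The second has, for each label, one set for each marked scale and one set for each prefix of the unmarked machines sorted by scale.

The resulting integral vector $\xi'$ gives each big machine one label. The total for each label is unchanged, and so is its total on each marked scale. Each prefix sum changes by less than $1$. Since $N_{io}=N_i^0+\Delta_o$, constraints 1–5 still hold.

**Claim.** The vector $\xi'$ satisfies (3) with $4\varepsilon$ in place of $\varepsilon$.

*Proof.* Fix $\sigma$ and $\rho$. Put

$$c_o=\sigma(e_o-\rho\Delta_o),\quad a_i=-\sigma\rho N_i^0,\quad \hat a_i=-\sigma\rho\hat N_i,\quad f_{io}(\eta)=(c_o+a_i-\eta)^+ .$$

By (2), $|\rho|\le1$, so $|c_o|\le E-1$. It suffices to prove $\sum\xi'_{io}f_{io}(4\varepsilon)\le\sum\xi_{io}f_{io}(\varepsilon)$.

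Let $a_i'=\hat a_i$ if $|\hat a_i|\le E$, and $a_i'=a_i$ otherwise. Then $|a_i'-a_i|\le\varepsilon$. Hence $G_{io}=(c_o+a_i'-2\varepsilon)^+$ satisfies

$$f_{io}(3\varepsilon)\le G_{io}\le f_{io}(\varepsilon).$$

The function $\phi_o(t)=(c_o-2\varepsilon+t)^+-t^+$ is monotone and has total variation at most $E$. It is constant on $[E,\infty)$ and on $(-\infty,-E]$. Therefore

$$G_{io}=(a_i')^++\phi_o(\hat a_i).$$

The first term does not depend on the label. The second depends on the machine only through its scale, and does so monotonically.

It follows that the marked machines contribute equally to $\sum\xi G$ and $\sum\xi'G$. On the unmarked machines, summation by parts bounds the change in the second term by $E$ for each label. Thus

$$\sum\xi'G\le\sum\xi G+E|O|.\tag{4}$$

Suppose first that every unmarked machine has $f_{io}(4\varepsilon)=0$ for its label under $\xi'$. Then

$$\sum\xi'f(4\varepsilon)\le\sum_{\text{marked}}\xi'G=\sum_{\text{marked}}\xi G\le\sum\xi f(\varepsilon).$$

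Otherwise some unmarked machine $i$ has a label $o$ with $f_{io}(4\varepsilon)>0$. By constraint 5, label $o$ is given to at least $P$ machines of smaller scale and at least $P$ of larger scale. On one of these two sides, every machine $i'$ has $a_{i'}\ge a_i$, and hence $G_{i'o}\ge f_{io}(3\varepsilon)>\varepsilon$. Using (4) and $P\varepsilon=E|O|$, we get

$$\sum\xi'f(4\varepsilon)\le\sum\xi'(G-\varepsilon)^+\le\sum\xi'G-P\varepsilon\le\sum\xi G\le\sum\xi f(\varepsilon).\qquad∎$$

By the claim and Lemma 5, the amounts $x_j$ can be distributed so that a machine $i$ with label $o$ receives length $N_{io}$ and weight within $4\varepsilon$ of $e_o$. Linear programming finds such a distribution.

Give the configurations of each group to its machines, and fill their slots with the fractions $1-x_j$. The result is a relaxed schedule with error $O(\varepsilon)$. Lemma 8 rounds it, which proves Theorem 1. ∎

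## 5. A faster algorithm for bounded loads

We allow side constraints, which Section 6 will need.

**Proposition 10.** Consider jobs with sizes in $[\varepsilon,1]$ and machines of boundedly many types. Each type has a list of $d^{O(d)}$ *options*. An option consists of an interval in $[0,T]$, where $T$ is a bounded positive integer, and a vector $a\in\mathbb N^s$ with bounded entries, where $s=O(d)$.

Let $b\in\mathbb N^s$, and let $\Lambda$ be a diagonal matrix with bounded entries in $\mathbb N$. A choice of one option per machine is *valid* if $\sum_ia_i+\Lambda v=b$ for some $v\in\mathbb N^s$.

If some valid choice admits a feasible assignment, then we can find a valid choice and an assignment with error $O(\varepsilon)$ for it in time $2^{O(d\log^3d)}|I|^{O(1)}$.

The rest of this section proves the proposition.

Put $W=dT$. Round the sizes down to multiples of $\varepsilon/W$, and lower the left endpoints of the intervals by $\varepsilon$. This preserves feasibility. Every machine in our output will have $O(W)$ jobs, so undoing the rounding costs $O(\varepsilon)$.

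There are now boundedly many sizes $p$, with multiplicities $n_p\ge1$. In this section, the *class* of a job is $\lfloor p/\varepsilon\rfloor\in[d]$.

### 5.1 Pieces

Put $H=\lceil\log_2T\rceil+2$ and $\delta=\varepsilon/H$. Every job set of load at most $T$ splits into at most $H$ *pieces* with loads in

$$[0,1)\ \cup\bigcup_{0\le k\le\log_2T}[2^k,2^k+1).$$

Indeed, while the remaining load lies in $[2^k,2^{k+1})$ for an integer $k\ge0$, remove jobs until their total first reaches $2^k$. The remainder is then less than $2^k$.

The *nominal size* of a piece is its load rounded down to a multiple of $\delta$. The set $\Pi$ of possible nominal sizes satisfies

$$d\le|\Pi|\le dH^2=O(d\log^2d).$$

The *histogram* of a family of pieces is the vector in $\mathbb N^\Pi$ that counts their nominal sizes.

**Lemma 11.** Let $J$ be a set of boundedly many jobs, and let $q\in\mathbb N^\Pi$ and $c\in\mathbb N^d$ have bounded entries. There is a test with running time $d^{O(|\Pi|)}$ and the following properties.

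- It accepts if $J$ contains disjoint pieces with histogram $q$ and total class counts $c$.
- If it accepts, it returns $q_\pi$ fractional pieces of load within $2\delta$ of $\pi$, for each $\pi\in\Pi$. Each piece has integral class amounts, these amounts sum to $c$, and each job is used at most once in total.

*Proof.* Suppose the pieces exist. Add a dummy piece holding the unused jobs, and let $y_{ik}$ be the number of class-$k$ jobs in piece $i$. Among all fractional assignments with the same $y$ and the same piece loads, minimize $\sum y_{ik}z_{ik}^2$. Here $z_{ik}$ is the average size of class $k$ in piece $i$, and terms with $y_{ik}=0$ are omitted.

Draw an arc $i\to i'$ if both pieces use some class $k$ and $z_{ik}>z_{i'k}$. Exchanging equal amounts of their class-$k$ mixtures moves load from $i$ to $i'$ and decreases the objective to first order. Moving the same small load along every arc of a cycle would preserve all loads. So the digraph is acyclic, and we can order the pieces so that the averages are nondecreasing in every class.

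Give piece $i$ exactly $y_{ik}$ slots of class $k$, each of size $z_{ik}$ rounded up to a multiple of $\delta/(|J|+1)$. The resulting sequence has these properties.

1. The non-dummy pieces have histogram $q$ and total slot counts $c$. Including the dummy, each class has as many slots as jobs.
2. In each class the slot sizes are nondecreasing. For every $t$, the first $t$ slots have total size at least that of the $t$ smallest jobs.
3. All slots together have size at most $p(J)+\delta$.
4. The slots of a piece of nominal size $\pi$ have total size in $[\pi,\pi+2\delta]$.

The test searches for such a sequence by dynamic programming, adding one piece at a time. A state records the histogram so far and whether the dummy has been used. For each class it also records the number of slots, their total size, and the last slot size. Each of these $O(|\Pi|)$ entries takes boundedly many values. A transition chooses a nominal size, or the dummy, and $d$ pairs of slot count and slot size. The dummy's slot counts are determined by $c$. The running time is $d^{O(|\Pi|)}$.

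Conversely, suppose a sequence has properties 1–4. Fix a class, with sorted slot sizes $z_1,z_2,\dots$ and sorted job sizes $p_1,p_2,\dots$. If exactly $t$ slots are smaller than $\rho$, then property 2 gives

$$\sum_i(\rho-z_i)^+\le\sum_{j\le t}(\rho-p_j)\le\sum_j(\rho-p_j)^+ .$$

By Lemma 5 with unit lengths, the jobs can fill the slots fractionally so that no slot's load exceeds its size. By property 3, the total shortfall is at most $\delta$. Property 4 then gives the required loads. ∎

### 5.2 Teams and blocks

Fix a valid choice of options and a feasible assignment. The *pattern* of a machine consists of its type, its option and its multiset of job sizes. Apply (T1) to the vectors recording the type, the vector $a$ and the job multiplicities of each pattern. We may then assume that at most $R$ patterns occur, for a known bounded number $R$.

Let $\kappa$ be the number of types, and put $Q=4d\kappa RW^2$. For a type with $M_0$ machines, define $M_t'$ and $M_{t+1}$ recursively:

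- If $M_t\le2RQ$, let $M_t'=M_t$.
- Otherwise let $M_t'\in[RQ,RQ+Q)$ be congruent to $M_t$ modulo $Q$.
- In both cases let $M_{t+1}=(M_t-M_t')/Q$.

We claim that the machines of this type can be partitioned into *teams*, each having a single pattern, with $M_t'$ teams of size $Q^t$ at each *level* $t$.

Suppose inductively that we have $M_t>2RQ$ teams of size $Q^t$. Merge teams of equal pattern in batches of $Q$. Fewer than $RQ$ remain unmerged, and their number is congruent to $M_t$. Undo merges until exactly $M_t'$ are unmerged. This leaves $M_{t+1}$ teams of size $Q^{t+1}$ and proves the claim.

The numbers $M_t'$ do not depend on the assignment, and machines of one type are interchangeable. So the algorithm can fix the teams in advance. Each level has at most $2\kappa RQ$ teams.

Next, divide the sizes into *blocks*. Size $p$ belongs to block $0$ if $n_p<Q^2$, and to block $t\ge1$ if $Q^{t+1}\le n_p<Q^{t+2}$. A team at level $t$ cannot use a size from a block below $t-1$, since such a size has fewer than $Q^t$ jobs.

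Let $J_t$ contain $\lfloor n_p/Q^t\rfloor<Q^2$ jobs of each size $p$ in block $t$. Then $|J_t|$ is bounded.

### 5.3 Certificates

A *plan* for a team at level $t$ describes what each of its machines requests. It consists of:

- an option;
- at most $H$ nominal sizes requested from block $t-1$, with none if $t=0$;
- at most $H$ nominal sizes requested from block $t$;
- at most $W$ *free* jobs, with sizes from blocks above $t$.

The sum of all these sizes must be within $2\varepsilon$ of the option's interval.

Given plans for all teams at level $t$, their *summary* is $(q_t^-,q_t^+,f_t,A_t)$. It lists the histograms of requests to blocks $t-1$ and $t$, the class counts of the free jobs, and the sum of the option vectors. Each team is counted once.

A *certificate* consists of plans for all teams, vectors $c_t\in\mathbb N^d$, and vectors $v_t\in\{0,\dots,Q-1\}^s$. The test of Lemma 11 must accept $(J_t,\ q_t^++Qq_{t+1}^-,\ c_t)$ for every $t$. In addition, we require

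$$\sum_tQ^t(f_t+c_t)=\text{the class counts of all jobs},\qquad \sum_tQ^t(A_t+\Lambda v_t)=b.\tag{5}$$

**A certificate exists.** Split the pattern of each level-$t$ team into its jobs from block $t-1$, its jobs from block $t$, and the rest. Cut the first two parts into pieces, and declare the rest free. Passing to nominal sizes loses at most $2H\delta=2\varepsilon$.

Consider the pieces from block $t$. Take one copy for each level-$t$ team and $Q$ copies for each level-$(t+1)$ team. The assignment contains $Q^t$ disjoint copies of this family, so the family fits into $J_t$. Let $c_t$ be its class counts, and let the $v_t$ be the base-$Q$ digits of $v$. This is a certificate.

**A certificate can be found.** A summary has $O(|\Pi|)$ bounded entries, so there are $d^{O(|\Pi|)}$ possible summaries. We compute the achievable summaries of a level by dynamic programming over its teams, adding one request or free job at a time. Besides the partial summary, the state records the current team, its option, its request counts and its total size so far.

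We then search a layered graph. A node in layer $t$ consists of an achievable summary of level $t$ and the base-$Q$ carry vector for (5). The carries are bounded. An arc chooses $c_t$, $v_t$ and the next summary. It checks the test for block $t$ and the $t$-th digits of (5). The first and last carries are zero.

There are $O(\log(n+m+\|b\|_\infty))$ layers. The total time is $d^{O(|\Pi|)}|I|^{O(1)}=2^{O(d\log^3d)}|I|^{O(1)}$.

**A certificate gives an assignment.** By (5), the choice of options is valid. Make $Q^t$ copies of the fractional pieces returned for block $t$. They match all requests to that block exactly. Give every machine its pieces and its free jobs.

Every machine now has integral class amounts and error at most $2\varepsilon+4H\delta=6\varepsilon$. By (5), the total amount of each class is correct. However, individual sizes may be overused.

Consider a size $p$ in block $t$. The pieces use at most $n_p$ jobs of this size. Free requests for it come only from levels below $t$, so there are none if $t=0$. For $t\ge1$, their number is at most

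$$2\kappa RQ\cdot W\sum_{t'<t}Q^{t'}\le4\kappa RWQ^t=\frac\varepsilon W\,Q^{t+1}\le\frac\varepsilon W\,n_p .$$

Divide all assigned amounts by $1+\varepsilon/W$. Then no size is overused. Restore each machine's amount of each class using the unassigned job fractions of that class. This uses up exactly all jobs, because the class totals were correct.

Each machine holds a total amount $O(W)$, so its load changes by $O(\varepsilon)$. Lemma 4 makes the assignment integral. This proves Proposition 10. ∎

## 6. Proof of Theorem 2

For part (b), round the intervals outward to multiples of $\varepsilon$. This leaves boundedly many types. Apply Proposition 10 with one option per type and no side constraints. The same argument proves part (a) when the machines are small.

It remains to treat a common interval $[\ell,u]$ with $\ell\ge T_0$ and $u-\ell\le4$. We again run one algorithm for each case of Proposition 9.

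### Case (F)

Greedily compute a maximal family of disjoint switches. A switch can be found by trying the $d^{O(d)}$ choices of cells for its sides.

Each switch in our family meets at most $3d$ of the $Sm$ switches promised by (F). By maximality, our family has at least $Sm/(3d)=S_1m$ members. Apply Lemma 6 with all targets equal to the average load, which lies in $[\ell,u]$.

### Case (L)

Guess $(g,r,\mu)$, and call the schedule in (L) the *reference schedule*. We use the following notation.

- $J^*$ is the set of jobs in its bulks.
- $b_k\in r\mathbb N$ is the number of rank-$k$ jobs in $J^*$, and $n_k$ is the number of all rank-$k$ jobs.
- For $e\in\varepsilon\mathbb Z\cap[-3,3]$, $m_e$ is the number of its machines whose bulk weight rounds down to $e$.

Guess multiples $\hat b_k$ of $r$ and integers $\hat m_e$ with

$$(1-\varepsilon)b_k\le\hat b_k\le b_k,\qquad m_e\le\hat m_e\le(1+\varepsilon)m_e .$$

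Geometric grids, together with $0$, give $O(d\log(n+m))$ candidates for each of these $O(d)$ values. By (1), there are $d^{O(d)}(n+m)$ trials.

**Assigning the irregular jobs.** We apply Proposition 10 to the irregular jobs. An option is indexed by a triple $(y,N,e)$, where:

- $y\in\mathbb N^d$ gives the rank counts of the core, with $y_r\ge d^2$ and $\sum_ky_k\le2d^2$;
- $N\in r\mathbb Z$ is the bulk length, with $\mu N\in[\ell-W_0-4,\ \ell+8]$;
- $e\in\varepsilon\mathbb Z\cap[-3,3]$ is the intended bulk weight.

Its interval consists of all $L\ge0$ for which $L+\mu(N+\sum_kky_k)+e$ is within $7\varepsilon$ of $[\ell,u]$. Discard options with an empty interval. There are $d^{O(d)}$ options, and their intervals have bounded endpoints.

Write $(y_i,N_i,e_i)$ for the option of machine $i$, and $m'_e$ for the number of machines with $e_i=e$. The side constraints are

$$b_k':=n_k-\sum_iy_{ik}\in\hat b_k+r\mathbb N,\qquad m_e'\le\hat m_e,\qquad \sum_i\Big(N_i+\sum_kky_{ik}\Big)=\sum_kkn_k.\tag{6}$$

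They have the required form, with diagonal entries $r$, $1$ and $0$ respectively. In the last equation, subtract the least allowed $N$ from every $N_i$ to make the entries bounded.

By (2), the regular jobs in a core have total absolute weight at most $8d^3\omega\le\varepsilon$. So the reference schedule provides a valid choice with a feasible assignment. Proposition 10 therefore returns options satisfying (6), and an assignment of the irregular jobs with error $O(\varepsilon)$.

**Assigning the regular jobs.** The returned options need not be those of the reference schedule. We show that they can nevertheless be realized.

Since $(1-\varepsilon)b_k\le b_k'\le n_k$, there are amounts $x_j\in[0,1]$ of the regular jobs such that $\sum_{j:\nu_j=k}x_j=b_k'$ and $x_j\ge1-\varepsilon$ for $j\in J^*$. Fill the regular core slots with the fractions $1-x_j$. We distribute $x$ as bulk in two steps.

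First, for each $e$ with $m_e>0$, pool the bulks of the $m_e$ reference machines. Give each machine with $e_i=e$ a fraction $(1-3\varepsilon)/m_e$ of this pool. By (6), this covers every machine. It uses at most $(1-3\varepsilon)(1+\varepsilon)\le1-\varepsilon$ of any job in $J^*$. Machine $i$ receives weight $e_i+O(\varepsilon)$.

Put $N_*=(\ell-W_0-4)/\mu$. Since $\ell\ge10dW_0$, all allowed lengths lie in $[N_*,(1+\varepsilon)N_*]$. So each machine still lacks a length between $2\varepsilon N_*$ and $4\varepsilon N_*$.

Second, distribute what remains of $x$ in proportion to these missing lengths. By the last equation of (6), machine $i$ ends with length exactly $N_i$. Each machine receives at most a fraction $2/m$ of the remainder.

It remains to bound the weight of the remainder. Both $x$ and $J^*$ omit an amount at most $2d^2m$ of regular jobs. Also $\sum_e|m_e'-m_e|\le2\varepsilon m$, because $m_e'\le(1+\varepsilon)m_e$ and both families sum to $m$. With (2), this gives

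$$\sum_j\theta_jx_j=\sum_{j\in J^*}\theta_j+O(\varepsilon m)=\sum_ee\,m_e+O(\varepsilon m)=\sum_ie_i+O(\varepsilon m).$$

The remainder thus has weight $O(\varepsilon m)$, and machine $i$ ends with bulk weight $e_i+O(\varepsilon)$.

Hence there is a relaxed schedule with error $O(\varepsilon)$ that has the computed assignment of irregular jobs, core counts $y_i$ and lengths $N_i$. Condition (R3) holds by (6). With these data fixed, minimizing the error is a linear program. Solve it and apply Lemma 8. This proves Theorem 2. ∎

## 7. Proof of Corollary 3

Scale so that $p_{\max}=1$, and let $s_i$ be the speeds. Let $\alpha$ and $\beta$ be the least and greatest completion times in an optimal schedule for the chosen objective. Intersect the intervals $[\alpha s_i,\beta s_i]$ with $[0,n]$, and round them outward to multiples of $\varepsilon$. The resulting target instance is feasible.

As $\alpha$ increases, the vector of rounded lower endpoints changes only $O(mnd)$ times. The same holds for $\beta$ and the upper endpoints. Try all pairs of vectors, run the additive scheme, and keep the best schedule.

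For the correct pair, machine $i$ has completion time in $[\alpha-2\varepsilon/s_i,\ \beta+2\varepsilon/s_i]$. Replacing $\varepsilon$ by $\varepsilon/4$ gives the stated errors. For identical machines all the intervals coincide, so Theorem 2(a) applies. Otherwise use Theorem 1. ∎
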